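\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\embed}{\hookrightarrow}
\newcommand{\CompSubSeq}{\mathsf{CompSubSeq}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\val}{\operatorname{\mathsf{val}}}
\newcommand{\blk}{\mathsf{b}}

\title{A Short Proof that Compressed Subsequence Checking\\ is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lohrey recently showed that it is $\PSPACE$-complete to decide whether one
binary word is a subsequence of another, when both are given by straight-line
programs. We give a short proof by a direct reduction from quantified Boolean
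formulas. The greedy embedding algorithm is made to perform just two operations
on a counter: adding a constant and rounding down. The bits of the counter are
the current truth assignment, and no stack is needed.
\end{abstract}

\section{Introduction}

A \emph{straight-line program} (SLP) describes a word by a list of definitions,
each of which concatenates letters and words defined earlier. The word can be
exponentially longer than its description. Nevertheless, some basic questions
about it can be answered efficiently; see~\cite{Lohrey2012} for a survey. For
two words given by SLPs, one can test in polynomial time whether they are
equal~\cite{Plandowski1994}, and whether the first is a factor of the
second~\cite{KRS1995,Jez2015}.

The \emph{fully compressed subsequence problem} asks instead whether the first
word, the \emph{pattern}, is a scattered subsequence of the second, the
\emph{text}. We write $\CompSubSeq_k$ for this problem over $k$ letters.
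Lifshits and Lohrey~\cite{LifshitsLohrey2006} placed it in $\PSPACE$ and showed
hardness for $\Theta_2^p$. Lohrey raised the lower bound to
$\mathsf{PP}$~\cite{Lohrey2011} and recently closed the
gap~\cite{Lohrey2026}. The purpose of this paper is a simpler proof of his
result.

\begin{theorem}[Lohrey~\cite{Lohrey2026}]\label{thm:main}
The problem $\CompSubSeq_k$ is $\PSPACE$-complete with respect to
polynomial-time many-one reductions, for each $k\geq2$.
\end{theorem}

The only earlier proof that we know is the one in~\cite{Lohrey2026}, and we
take our general plan from it. The pattern is periodic, the position of the
greedy embedding algorithm within the period serves as a counter, blocks of
the text act on this counter, and a quantifier is handled by two copies of the
same factor of the text.

Lohrey reduces from quantified subset sum~\cite{Travers2006}. His counter has
separate fields for a partial sum, a stack of truth values and a result. It is
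manipulated by five kinds of instructions (equality test, addition,
subtraction, save and return). These are turned into words by a general
encoding of monotone maps, and each of the resulting words is then shown to be
compressible. Two observations let us do without this machinery.
\begin{itemize}
\item With the period $0^M1$, adding $e$ to the counter is done by the word
$0^e$, and rounding down to a set $A$ is done by a word that just marks the
elements of $A$. No other operation is needed.
\item The counter need only hold the current truth assignment. A true
subformula advances it to the next assignment of the free variables, and a
false one leaves it where it is. The outcome of the first branch of a
quantifier then decides where the second branch starts, so it does not have to
be saved, and nothing has to be subtracted afterwards.
\end{itemize}
The only result that we use without proof is the $\PSPACE$-hardness of
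quantified Boolean formulas.

\paragraph{Further related work.}
When only the text is compressed, the subsequence problem has polynomial-time
algorithms~\cite{CGLM2006,YBIT2011}. When neither word is compressed, it is
$\mathsf{NC}^1$-hard. This is a separate result of~\cite{Lohrey2026}, which we
do not discuss.

\section{Preliminaries}\label{sec:preliminaries}

By $[a,b]$ we denote the set of integers $z$ with $a\leq z\leq b$.
\emph{Bit $i$} of a natural number is the coefficient of $2^i$ in its binary
expansion. Truth values are identified with $0$ and $1$.

\subsection{Words}\label{sec:words}

We write $u\embed v$, and say that $u$ \emph{embeds} into $v$, if $u$ results
from $v$ by deleting letters. The \emph{greedy algorithm} for a finite or
infinite pattern reads a text from left to right. If the current text letter
equals the first unmatched pattern letter, it matches the two; otherwise it
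skips the text letter. By induction on $|v|$, the part of the pattern that is
matched after reading $v$ is the longest prefix of the pattern that embeds
into $v$.

\subsection{Straight-line programs}\label{sec:slp}

An SLP $\mathcal G$ is a sequence of productions
$X_1\to\alpha_1,\ldots,X_s\to\alpha_s$, where $\alpha_i$ is a word over the
alphabet and the variables $X_1,\ldots,X_{i-1}$. The word derived from $X_s$ is
called $\val(\mathcal G)$. Repeated squaring produces a power $X^e$ with
$\mathcal O(1+\log e)$ productions, so we freely use powers with binary
exponents. An instance of $\CompSubSeq_k$ is a pair of SLPs
$\mathcal P,\mathcal T$ over a $k$-letter alphabet, and it is positive if
$\val(\mathcal P)\embed\val(\mathcal T)$.

We recall from~\cite{LifshitsLohrey2006} why the problem is in $\PSPACE$. The
lengths of the words derived from the variables have polynomially many bits and
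can be computed bottom-up. With these lengths, the letter at a given position
is found in polynomial time by descending through the productions. So the
greedy algorithm can be run with one binary pointer into each word.

\subsection{Quantified Boolean formulas}\label{sec:qbf}

It is $\PSPACE$-complete, under polynomial-time many-one reductions, to decide
the truth of a sentence
\begin{equation}\label{eq:qbf}
 \Phi=Q_nx_n\cdots Q_1x_1\,(C_1\wedge\cdots\wedge C_m),
\end{equation}
where $Q_i\in\{\exists,\forall\}$ and each \emph{clause} $C_j$ is a disjunction
of literals over $x_1,\ldots,x_n$; see~\cite{StockmeyerMeyer1973}
and~\cite[Theorem~19.1]{Papadimitriou1994}. Note that $x_1$ is the innermost
variable. After deleting tautological clauses, we may assume that no clause
contains a variable together with its negation.

\section{Proof of Theorem~\ref{thm:main}}

Fix a sentence $\Phi$ as in~\eqref{eq:qbf} and let $M=2^{n+2}$. We construct a
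pattern and a text over $\{0,1\}$ such that the pattern embeds into the text
exactly if $\Phi$ is true. Section~\ref{sec:rounding} provides the two
operations on the counter, Section~\ref{sec:evaluation} uses them to evaluate
$\Phi$, and Section~\ref{sec:clauses} compresses the words that test the
clauses.

\subsection{Rounding and subsequence embeddings}\label{sec:rounding}

Run the greedy algorithm with the infinite pattern $0^M1\,0^M1\,0^M1\cdots$. At
any moment the matched prefix is $(0^M1)^r0^z$ for unique $r\geq0$ and
$z\in[0,M]$. We call $r$ the \emph{round} and $z$ the \emph{offset}. Both are
initially $0$. The offset is our counter.

For a set $A\subseteq[0,M-1]$ with $0\in A$, define the \emph{block}
\begin{equation}\label{eq:block}
 \blk(A)=c_{M-1}\cdots c_1c_0,\qquad\text{where}\quad
 c_a=\begin{cases}01&\text{if }a\in A,\\0&\text{otherwise.}\end{cases}
\end{equation}
Up to boundary conventions, this is the unary difference code
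that~\cite{Lohrey2026} assigns to the map that rounds down to $A$, with every
run of $1$s shortened to one letter.

\begin{lemma}\label{lem:rounding}
Suppose that the current offset is $z$.
\begin{enumerate}
\item[(a)] If $z+e\leq M$, then reading $0^e$ leads to offset $z+e$ in the same
round.
\item[(b)] Reading $\blk(A)$ leads to offset $\max\{a\in A:a\leq z\}$ in the
next round.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), note that the $1$ in $c_a$ has $M-a$ zeros of the
block to its left and $a$ zeros to its right. The algorithm has to match $M-z$
zeros and then a $1$. It therefore uses the leftmost $1$ with $M-a\geq M-z$,
which belongs to the largest $a\in A$ with $a\leq z$. This $a$ exists because
$0\in A$. The next round now begins, and the remaining $a$ zeros are matched.
Since $a<M$, no further $1$ is matched.
\end{proof}

\subsection{Recursive evaluation}\label{sec:evaluation}

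We read a number $z\in[0,M-1]$ as the assignment that gives $x_i$ the value of
bit $i$ of $z$, for $i\in[1,n]$. Bits $0$ and $n+1$ are ignored. Put
\[
 \Phi_1=C_1\wedge\cdots\wedge C_m
 \qquad\text{and}\qquad
 \Phi_{i+1}=Q_ix_i\,\Phi_i\quad(i\in[1,n]),
\]
so that $\Phi_{n+1}=\Phi$. Let $\Phi_i(z)\in\{0,1\}$ be the truth value of
$\Phi_i$ under the assignment $z$.

We use one block for each clause $C$ and one for each $i\in[1,n+1]$:
\begin{align*}
 K_C&=\blk(\{z\in[0,M-1]: z\text{ is even or satisfies }C\}),\\
 R_i&=\blk(\{z\in[0,M-1]: 2^i\text{ divides }z\})=(0^{2^i}1)^{M/2^i}.
\end{align*}
The text is the word $T_{n+1}$, where
\begin{equation}\label{eq:text}
 T_1=0\,K_{C_1}\cdots K_{C_m}\,0\,R_1,\qquad
 T_{i+1}=\begin{cases}
   T_i\,T_i\,R_{i+1}&\text{if }Q_i=\forall,\\
   T_i\,0^{2^i}\,T_i\,R_{i+1}&\text{if }Q_i=\exists.
 \end{cases}
\end{equation}
The number of blocks in $T_i$ is $\ell_i=2^{i-1}(m+2)-1$, because $\ell_1=m+1$
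and $\ell_{i+1}=2\ell_i+1$.

\begin{lemma}\label{lem:evaluation}
Let $i\in[1,n+1]$, and suppose that the current offset $z$ is a multiple of
$2^i$ with $z\leq M-2^{i+1}$. Then reading $T_i$ leads to offset
$z+2^i\,\Phi_i(z)$ and increases the round by $\ell_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. All offsets below are smaller than $M$. So
Lemma~\ref{lem:rounding} applies at every step, the round increases by one per
block, and we only have to follow the offset.

Let $i=1$, so $z$ is even and $z\leq M-4$. The first $0$ leads to $z+1$, which
is the same assignment as $z$. If it satisfies all clauses, then no block
$K_{C_j}$ changes the offset. Otherwise the block of the first violated clause
rounds it down to $z$, where it stays because $z$ is even. The next $0$ thus
leads to $z+1+\Phi_1(z)$, and $R_1$ rounds this down to $z+2\Phi_1(z)$.

For the step from $i$ to $i+1$, put $d=2^i$ and let $z\leq M-4d$ be a multiple
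of $2d$. The induction hypothesis applies at each of the offsets $z$, $z+d$ and
$z+2d$. Let
\[
 \alpha=\Phi_i(z),\qquad\beta=\Phi_i(z+d),\qquad\gamma=\Phi_i(z+2d).
\]
The assignments $z$ and $z+d$ set $x_i$ to $0$ and $1$, respectively, and agree
on all other variables. Hence $\Phi_{i+1}(z)$ is $\alpha\wedge\beta$ if
$Q_i=\forall$, and $\alpha\vee\beta$ if $Q_i=\exists$. The table lists the
offset after each factor of $T_{i+1}$. The last factor rounds down to a
multiple of $2d$.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$Q_i$ & $\alpha$ & first $T_i$ & $0^d$ & second $T_i$ & $R_{i+1}$\\
\midrule
$\forall$ & $0$ & $z$   & absent & $z$             & $z$\\
$\forall$ & $1$ & $z+d$ & absent & $z+d+\beta d$   & $z+2\beta d$\\
$\exists$ & $0$ & $z$   & $z+d$  & $z+d+\beta d$   & $z+2\beta d$\\
$\exists$ & $1$ & $z+d$ & $z+2d$ & $z+2d+\gamma d$ & $z+2d$\\
\bottomrule
\end{tabular}
\end{center}
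In every row the final offset is $z+2d\,\Phi_{i+1}(z)$.
\end{proof}

The table is the familiar short-circuit evaluation of $\wedge$ and $\vee$,
except that the second call cannot be skipped. When the first call has already
decided the result, the second one either repeats it (first row) or has an
effect that is rounded away (last row).

\subsection{Straight-line programs for the clause blocks}\label{sec:clauses}

The block $K_C$ is essentially the truth table of $C$. We compress it by the
standard device of splitting on one variable at a time, as in an ordered binary
decision diagram~\cite{Bryant1986}. Let $K_{C,1}=001$ and, for $i\in[1,n+1]$,
\begin{equation}\label{eq:clause}
 K_{C,i+1}=\begin{cases}
   (01)^{2^i}\,K_{C,i}&\text{if }x_i\text{ is a literal of }C,\\
   K_{C,i}\,(01)^{2^i}&\text{if }\neg x_i\text{ is a literal of }C,\\
   K_{C,i}\,K_{C,i}&\text{otherwise (in particular, if }i=n+1).
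 \end{cases}
\end{equation}
By induction, $K_{C,i}=c_{2^i-1}\cdots c_0$, where $c_a=01$ if $a$ is even or
satisfies a literal of $C$ whose variable has index less than $i$, and $c_a=0$
otherwise. Indeed, the first factor in~\eqref{eq:clause} covers the numbers
whose bit $i$ is $1$, and the second covers those whose bit $i$ is $0$. In
particular, $K_C=K_{C,n+2}$.

\subsection{The final reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was shown in Section~\ref{sec:slp}. For the lower bound it is
enough to treat $k=2$. Map $\Phi$ to the pattern and the text
\[
 u=(0^M1)^{\ell}\,0\quad\text{with }\ell=\ell_{n+1},
 \qquad\text{and}\qquad v=T_{n+1}.
\]
This expression for $u$, together with \eqref{eq:text}, \eqref{eq:clause} and
the expression for $R_i$, gives SLPs for $u$ and $v$ in polynomial time, since
all exponents have $\mathcal O(n+\log(m+2))$ bits.

Apply Lemma~\ref{lem:evaluation} with $i=n+1$ and $z=0$, which is allowed
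because $M=2^{n+2}$. It shows that the longest prefix of $0^M1\,0^M1\cdots$
that embeds into $v$ is $(0^M1)^{\ell}\,0^{2^{n+1}}$ if $\Phi$ is true, and
$(0^M1)^{\ell}$ if $\Phi$ is false. Hence $u\embed v$ if and only if $\Phi$ is
true.
\end{proof}

\subsection{An example}

\begin{example}
Take the true sentence
$\forall x_2\,\exists x_1\,((x_1\vee x_2)\wedge(\neg x_1\vee\neg x_2))$, a
Boolean version of the example in~\cite{Lohrey2026}. Then $M=16$ and
$u=(0^{16}1)^{15}0$. Among the offsets $0,2,4,6,8$, exactly $2$ and $4$ satisfy
both clauses. On the text $T_3$ the offset changes as follows:
\[
 0\xrightarrow{T_1}0\xrightarrow{00}2\xrightarrow{T_1}4\xrightarrow{R_2}4
  \xrightarrow{T_1}6\xrightarrow{00}8\xrightarrow{T_1}8\xrightarrow{R_2}8
  \xrightarrow{R_3}8.
\]
The final offset is positive, so $u$ embeds. With the prefix
$\exists x_2\,\forall x_1$ the sentence is false, and the run becomes
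\[
 0\xrightarrow{T_1}0\xrightarrow{T_1}0\xrightarrow{R_2}0\xrightarrow{0000}4
  \xrightarrow{T_1}6\xrightarrow{T_1}6\xrightarrow{R_2}4\xrightarrow{R_3}0.
\]
This time the last letter of $u$ remains unmatched.
\end{example}

\end{document}
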